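# Two arcs suffice: a short proof of the asymptotics of plane partition trace polynomials on the unit circle

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let
$$F(z;q)=\prod_{j\ge1}(1-zq^j)^{-j}=\sum_{n\ge0}T_n(z)q^n .$$
By a theorem of Stanley [S], $T_n(z)$ enumerates the plane partitions of $n$ by trace.

Throughout, $\zeta$ is the Riemann zeta function and $\mathrm{Li}_k(z)=\sum_{m\ge1}z^m/m^k$. Powers and logarithms are principal, with arguments in $(-\pi,\pi]$. Since $T_n(\bar z)=\overline{T_n(z)}$, on the unit circle it suffices to take $z=e^{2\pi i\theta}$ with $0\le\theta\le\frac12$. Put
$$\lambda_1=\mathrm{Li}_3(z)^{1/3},\qquad \lambda_2=\tfrac12\,\mathrm{Li}_3(z^2)^{1/3}.$$

**Theorem 1.** *The equation $\operatorname{Re}\lambda_1=\operatorname{Re}\lambda_2$ has exactly one solution $\theta_{12}\in[0,\frac12]$. For fixed real $\theta$, the following hold as $n\to\infty$.*

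*(i) If $0<\theta<\theta_{12}$, then*
$$T_n(z)\sim\frac{(1-z)^{1/12}\,\mathrm{Li}_3(z)^{1/6}}{2^{1/3}\sqrt{3\pi}\,n^{2/3}}\exp\Big(\frac{3}{2^{2/3}}\mathrm{Li}_3(z)^{1/3}n^{2/3}\Big).$$

*(ii) If $\theta_{12}<\theta<\frac12$, then*
$$T_n(z)\sim(-1)^n\frac{(1-z)^{1/6}\,\mathrm{Li}_3(z^2)^{1/6}}{(1+z)^{1/12}\,2^{5/6}\sqrt{3\pi}\,n^{2/3}}\exp\Big(\frac{3}{2^{5/3}}\mathrm{Li}_3(z^2)^{1/3}n^{2/3}\Big).$$

*(iii) For $\theta=\frac12$,*
$$T_n(-1)\sim(-1)^n\frac{e^{-\zeta'(-1)}\,\zeta(3)^{5/36}}{2^{7/9}\sqrt{3\pi}\,n^{23/36}}\exp\Big(\frac{3}{2^{5/3}}\zeta(3)^{1/3}n^{2/3}\Big).$$

*(iv) If $\theta=\theta_{12}$, then $T_n(z)=(1+o(1))M_1+(1+o(1))M_2$, where $M_1$ and $M_2$ are the right-hand sides in (i) and (ii).*

The numerical value $\theta_{12}=0.47585\ldots$ is known [BP2, BFM] and plays no part in the proof.

### Previous results

Wright [W] treated $z=1$. Boyer and Parry [BP1, BP2] obtained asymptotics for $|z|<1$ and located the transition, and Parry [P] treated more general products for $|z|<1$. Their error bounds blow up as $|z|\to1$.

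For rational $\theta$, parts (i)–(iii) are the main theorem of Bridges, Franke and Males [BFM, Theorem 1.1]. Theirs is the only earlier proof of that theorem known to me. It follows Bridges, Franke and Garnowski [BFG] and uses a Farey dissection of order $\delta n^{1/3}$. Its main difficulty is an error bound uniform over all Farey arcs. That bound requires separate treatment of small and large denominators, two forms of Euler–Maclaurin summation, and estimates for twisted harmonic sums. The dominant arc is identified using Fejér's theorems on multiply monotone sequences and Lewis's theorem on the mapping properties of polylogarithms.

**A correction.** In (iii), the arXiv text of [BFM] prints $2^{3/4}$ in place of $2^{7/9}$. Their local expansion [BFM, Lemma 4.1(4)] agrees with ours, so the discrepancy is a slip in the final arithmetic. The constant is computed in Section 6.

### What is new

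The contribution is a short proof, with three simplifications.

1. **There is no Farey dissection.** Outside two arcs, at $q=1$ and $q=-1$, the triangle inequality suffices. The reason is the inequality
$$\sum_{m\ge3}\frac1{m^3}<\frac18\Big(1-\sum_{m\ge2}\frac1{m^3}\Big).$$
2. **One factorization handles both arcs.** The identity $\lambda^3+2s^3-3\lambda s^2=(s-\lambda)^2(2s+\lambda)$ bounds the weaker arc and evaluates the stronger one.
3. **The transition point comes from comparing two weighted averages.** The theorems of Fejér and Lewis are not needed.

The proof never uses that $z$ is a root of unity, so it also covers irrational $\theta$ and the transition point. Section 7 derives the companion theorem of [BFM], related to plane overpartitions, in the same way.

Several ideas are borrowed. Wright bounded his minor arc by isolating the first term of the series for $\log F$ (see [OPR, §2.1]); here two terms are isolated. The Mellin argument in Section 3 is the classical one, as in [M] and [P]. The radius of the contour and inequality (7) are from [BP2], and the monotonicity in Section 5 is due to Boyer and Parry.

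Everything is proved below from textbook analysis and standard facts about $\Gamma$ and $\zeta$, including $1.2<\zeta(3)<1.203$. Implied constants may depend on $z$.

## 2. The minor arcs

For $|z|=1$ and $t=x+iy$ with $x>0$, we have $F(z;e^{-t})=\exp L_z(t)$, where
$$L_z(t)=\sum_{j,m\ge1}\frac{j\,z^m}{m}e^{-jmt}=\sum_{m\ge1}\frac{z^m}{4m\sinh^2(mt/2)}.\tag{1}$$
Since $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$ for real $a,b$,
$$\frac1{|4\sinh^2(mt/2)|}\le\min\Big\{\frac1{m^2x^2},\ \frac1{4\sin^2(my/2)}\Big\}.\tag{2}$$

**Lemma 1.** *If $x>0$ is small enough and $y$ has distance at least $10x$ from $\pi\mathbb Z$, then $|L_z(x+iy)|\le 0.09/x^2$.*

*Proof.* We have $|2\sin(y/2)|\ge|\sin y|\ge\sin 10x$. Use the second bound in (2) for $m=1,2$ and the first for $m\ge3$. This gives
$$x^2|L_z(x+iy)|\le\frac98\cdot\frac{x^2}{\sin^2 10x}+\zeta(3)-\frac98 .$$
As $x\to0$, the right side tends to $\frac9{800}+\zeta(3)-\frac98<0.0893$. ∎

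We will compare this with a lower bound for $\operatorname{Re}\lambda_1$. On the unit circle, $|\mathrm{Li}_3|\ge1-\sum_{m\ge2}m^{-3}=2-\zeta(3)$. In particular $\lambda_1,\lambda_2\neq0$. Since $|\arg\lambda_1|\le\pi/3$,
$$(\operatorname{Re}\lambda_1)^3\ge\frac{|\lambda_1|^3}8\ge\frac{2-\zeta(3)}8>0.099 .\tag{3}$$

## 3. The product near $q=\pm1$

Let $S$ be the sector $\{x+iy:\ x>0,\ |y|\le10x\}$.

**Lemma 2.** *Fix $z$ with $|z|=1$. As $t\to0$ in $S$,*
$$L_z(t)=\frac{\mathrm{Li}_3(z)}{t^2}+c_z(t)+O(|t|^{1/2}),\qquad 
c_z(t)=\begin{cases}\frac1{12}\log(1-z),&z\ne1,\\[2pt] \frac1{12}\log t+\zeta'(-1),&z=1.\end{cases}$$

*Proof.* Apply $e^{-t}=\frac1{2\pi i}\int_{\operatorname{Re}w=3}\Gamma(w)t^{-w}\,dw$ to each term of the double series in (1). By absolute convergence,
$$L_z(t)=\frac1{2\pi i}\int_{\operatorname{Re}w=3}\Gamma(w)\,\zeta(w-1)\,D(w+1)\,t^{-w}\,dw,\qquad D(w)=\sum_{m\ge1}\frac{z^m}{m^w}.$$
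If $z=1$, then $D=\zeta$. If $z\ne1$, the partial sums of $\sum z^m$ are bounded. Partial summation then shows that $D$ is holomorphic for $\operatorname{Re}w>0$ and is $O(|w|)$ for $\operatorname{Re}w\ge\frac12$.

The function $\zeta$ grows at most polynomially in vertical strips. By Stirling's formula there is $c>0$ such that
$$|\Gamma(w)t^{-w}|\ll|t|^{-\operatorname{Re}w}e^{-c|\operatorname{Im}w|}\qquad\big(t\in S,\ -\tfrac12\le\operatorname{Re}w\le3,\ |\operatorname{Im}w|\ge1\big).$$
We may therefore move the line to $\operatorname{Re}w=-\frac12$, where the integral is $O(|t|^{1/2})$.

We cross poles at $w=2$ and $w=0$. The residue at $2$ is $\mathrm{Li}_3(z)/t^2$. If $z\neq1$, the residue at $0$ is $\zeta(-1)D(1)=\frac1{12}\log(1-z)$. If $z=1$, then $\Gamma(w)\zeta(w+1)=w^{-2}+O(1)$, so the residue at $0$ is $\zeta'(-1)-\zeta(-1)\log t=c_1(t)$. ∎

The point $q=-1$ needs no further analysis. Separating odd and even $j$ in the product gives
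$$F(z;-q)=F(-z;q)\,\frac{F(z;q^2)^2}{F(-z;q^2)^2}.$$
Put $q=e^{-t}$ and apply Lemma 2 to each factor. The coefficient of $t^{-2}$ in the exponent is
$$\tfrac12\big(\mathrm{Li}_3(z)+\mathrm{Li}_3(-z)\big)=\tfrac18\mathrm{Li}_3(z^2)=\lambda_2^3,$$
and the remaining terms are $c_{-z}(t)+2c_z(2t)-2c_{-z}(2t)+o(1)$. Hence, for $z\ne1$ and uniformly as $t\to0$ in $S$,
$$G_1(t):=F(z;e^{-t})\sim(1-z)^{1/12}\,e^{\lambda_1^3/t^2},\tag{4}$$
$$G_2(t):=F(z;-e^{-t})\sim e^{\lambda_2^3/t^2}\cdot\begin{cases}(1-z)^{1/6}(1+z)^{-1/12},&z\ne-1,\\[2pt] e^{-\zeta'(-1)}\,t^{-1/12},&z=-1.\end{cases}\tag{5}$$

## 4. The integral over a major arc

Given a constant $\rho>0$, put
$$\varepsilon=(2/n)^{1/3},\qquad x=\rho\varepsilon,\qquad I_n(G)=\frac1{2\pi}\int_{-10x}^{10x}G(x+iy)\,e^{n(x+iy)}\,dy .$$
Call a quantity *negligible* if it is $O(e^{nx+\kappa/x^2})$ for some constant $\kappa<\rho^3$. Since $nx+\rho^3/x^2=3\rho/\varepsilon^2$, this means that it is $O(e^{(3\rho-\delta)/\varepsilon^2})$ for some $\delta>0$.

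**Lemma 3.** *Let $C,\lambda$ be nonzero complex numbers with $|\arg\lambda|\le\pi/3$, and let $\beta$ be real. Let $G$ be continuous on $S$, with $G(t)\sim Ct^\beta e^{\lambda^3/t^2}$ uniformly as $t\to0$ in $S$.*

*(a) If $\operatorname{Re}\lambda<\rho$, then $I_n(G)$ is negligible.*

*(b) If $\operatorname{Re}\lambda=\rho$ and $|\arg\lambda|<\pi/3$, then*
$$I_n(G)\sim\frac{C\,(\varepsilon\lambda)^\beta\,\lambda^{1/2}}{2^{1/3}\sqrt{3\pi}\,n^{2/3}}\;e^{3\lambda/\varepsilon^2}.$$

*Proof.* Let $s=\lambda+iu$ with $u$ real. Dividing $\lambda^3+2s^3-3\lambda s^2=(s-\lambda)^2(2s+\lambda)$ by $s^2$ gives
$$\frac{\lambda^3}{s^2}+2s=3\lambda-u^2h(s),\qquad h(s)=\frac2s+\frac\lambda{s^2}.\tag{6}$$
Since $\operatorname{Re}s=\operatorname{Re}\lambda$,
$$\operatorname{Re}h(s)\ge\frac{2\operatorname{Re}\lambda-|\lambda|}{|s|^2}\ge0,$$
and the last inequality is strict if $|\arg\lambda|<\pi/3$.

(a) Taking real parts in (6) shows that $\operatorname{Re}(\lambda^3/s^2)\le\operatorname{Re}\lambda$ whenever $\operatorname{Re}s=\operatorname{Re}\lambda$. For $t=x+iy$, take $s=(\operatorname{Re}\lambda)\,t/x$ to get
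$$\operatorname{Re}\frac{\lambda^3}{t^2}\le\frac{(\operatorname{Re}\lambda)^3}{x^2}.\tag{7}$$
Thus $I_n(G)\ll x^{\beta+1}\exp\big(nx+(\operatorname{Re}\lambda)^3/x^2\big)$, which is negligible.

(b) Substitute $x+iy=\varepsilon s$ with $s=\lambda+i\varepsilon v$. Then $dy=\varepsilon^2dv$ and $n\varepsilon s=2s/\varepsilon^2$, so (6) gives
$$I_n(G)=\frac{C\varepsilon^{\beta+2}}{2\pi}\,e^{3\lambda/\varepsilon^2}\int_{|\operatorname{Im}\lambda+\varepsilon v|\le10\rho}(1+o(1))\,s^\beta e^{-v^2h(s)}\,dv,$$
with $o(1)$ uniform in $v$. The point $s$ stays on the fixed segment $\operatorname{Re}s=\rho$, $|\operatorname{Im}s|\le10\rho$. On this segment $s^\beta$ is bounded and $\operatorname{Re}h(s)$ is bounded below by a positive constant.

As $n\to\infty$, the range of $v$ exhausts $\mathbb R$, because $|\operatorname{Im}\lambda|<\sqrt3\,\rho$. Also $s\to\lambda$ for each fixed $v$. By dominated convergence the integral tends to
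$$\lambda^\beta\int_{\mathbb R}e^{-3v^2/\lambda}\,dv=\lambda^\beta\sqrt{\pi\lambda/3}.$$
Inserting $\varepsilon^2=(2/n)^{2/3}$ gives the claim. ∎

## 5. Which arc dominates

**Lemma 4.** *There is $\theta_{12}\in(\frac14,\frac12)$ such that $\operatorname{Re}\lambda_1-\operatorname{Re}\lambda_2$ is positive on $[0,\theta_{12})$, zero at $\theta_{12}$, and negative on $(\theta_{12},\frac12]$. Moreover, $|\arg\lambda_1|<\pi/3$ unless $\theta=\frac12$, and $|\arg\lambda_2|<\pi/3$ unless $\theta=\frac14$.*

*Proof.* Expanding a geometric series gives
$$(k-1)!\,\mathrm{Li}_k(z)=\int_0^\infty\frac{z\,u^{k-1}}{e^u-z}\,du\qquad(|z|=1,\ k=2,3).\tag{8}$$
Let $0<\theta<\frac12$, and let $\mu$ be the positive measure $ue^u|e^u-z|^{-2}\,du$ on $(0,\infty)$. Then (8) reads
$$\mathrm{Li}_2(z)=\int(z-e^{-u})\,d\mu,\qquad 2\,\mathrm{Li}_3(z)=\int(z-e^{-u})\,u\,d\mu .$$
So $\mathrm{Li}_k(z)$ is a positive multiple of $z-a_k$, where
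$$a_2=\frac{\int e^{-u}\,d\mu}{\int d\mu},\qquad a_3=\frac{\int e^{-u}\,u\,d\mu}{\int u\,d\mu}.$$
Expanding $\iint(u-v)(e^{-u}-e^{-v})\,d\mu(u)\,d\mu(v)\le0$ gives $a_3\le a_2$; this is Chebyshev's inequality. Since $\operatorname{Im}z>0$, it follows that
$$0<\arg\mathrm{Li}_3(z)\le\arg\mathrm{Li}_2(z)<\pi.\tag{9}$$
By (9), its complex conjugate, and $\mathrm{Li}_3(1)>0$, the only point of the unit circle where $\mathrm{Li}_3$ is a negative real number is $-1$. This proves the last sentence of the lemma.

Now put $f(\theta)=\operatorname{Re}\big(\mathrm{Li}_3(e^{2\pi i\theta})^{1/3}\big)$. This function is positive and continuous on $[0,1]$, and $f(1-\theta)=f(\theta)$. By (9),
$$f'(\theta)=-\frac{2\pi}3\operatorname{Im}\frac{\mathrm{Li}_2(z)}{\mathrm{Li}_3(z)^{2/3}}<0\qquad(0<\theta<\tfrac12).$$
Hence $\operatorname{Re}\lambda_1-\operatorname{Re}\lambda_2=f(\theta)-\frac12f(2\theta)$ is positive on $[0,\frac14]$. On $[\frac14,\frac12]$ it equals $f(\theta)-\frac12f(1-2\theta)$, which is strictly decreasing. Since $\mathrm{Li}_3(-1)=-\frac34\zeta(3)$, its value at $\frac12$ is $\frac12\zeta(3)^{1/3}\big((3/4)^{1/3}-1\big)<0$. ∎

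## 6. Proof of Theorem 1

Lemma 4 gives the assertion about $\theta_{12}$. Fix $0<\theta\le\frac12$, and in Section 4 take $\rho=\max(\operatorname{Re}\lambda_1,\operatorname{Re}\lambda_2)$. Apply Cauchy's formula and split off the arcs $|y|\le10x$ and $|y-\pi|\le10x$. By Lemma 1, for large $n$,
$$T_n(z)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}F(z;e^{-x-iy})\,e^{n(x+iy)}\,dy=I_n(G_1)+(-1)^nI_n(G_2)+O\big(e^{nx+0.09/x^2}\big).$$
The error term is negligible, because $\rho^3>0.099$ by (3).

By (4) and (5), Lemma 3 applies to $G_k$ with $\lambda=\lambda_k$. If $\operatorname{Re}\lambda_k<\rho$, then $I_n(G_k)$ is negligible. If $\operatorname{Re}\lambda_k=\rho$, then $|\arg\lambda_k|<\pi/3$ by Lemma 4, so Lemma 3(b) evaluates $I_n(G_k)$. Its size is a power of $n$ times $e^{3\rho/\varepsilon^2}$, so it dominates every negligible term.

By Lemma 4, the dominant index is $k=1$ for $\theta<\theta_{12}$ and $k=2$ for $\theta>\theta_{12}$. Both indices contribute at $\theta_{12}$. For $\theta<\frac12$ we have $\beta=0$, and inserting the constants $C$ from (4) and (5) gives (i), (ii) and (iv).

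For $\theta=\frac12$ we have $C=e^{-\zeta'(-1)}$, $\beta=-\frac1{12}$ and $\lambda_2=\frac12\zeta(3)^{1/3}$. Therefore
$$\frac{(\varepsilon\lambda_2)^{-1/12}\,\lambda_2^{1/2}}{2^{1/3}\,n^{2/3}}=\Big(\frac{4n}{\zeta(3)}\Big)^{1/36}\frac{\zeta(3)^{1/6}}{2^{5/6}\,n^{2/3}}=\frac{\zeta(3)^{5/36}}{2^{7/9}\,n^{23/36}},$$
which gives (iii). ∎

## 7. The companion theorem

Define $\mathcal A_n(z)$ by
$$\sum_{n\ge0}\mathcal A_n(z)q^n=\prod_{j\ge1}\Big(\frac{1-zq^j}{1-q^j}\Big)^j=\frac{F(1;q)}{F(z;q)}.$$
For roots of unity, the following is the second theorem of [BFM]. Here one arc suffices.

**Theorem 2.** *Fix $z\neq1$ with $|z|=1$, and put $A=\zeta(3)-\mathrm{Li}_3(z)$. As $n\to\infty$,*
$$\mathcal A_n(z)\sim\frac{e^{\zeta'(-1)}A^{7/36}}{(1-z)^{1/12}\,2^{11/36}\sqrt{3\pi}\,n^{25/36}}\exp\Big(\frac3{2^{2/3}}A^{1/3}n^{2/3}\Big).$$

*Proof.* Put $\lambda=A^{1/3}$, and in Section 4 take $\rho=\operatorname{Re}\lambda$. Since $\operatorname{Re}A>0$, we have $|\arg\lambda|<\pi/6$. By (8),
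$$\frac A{1-z}=\frac12\int_0^\infty\frac{u^2e^u}{(e^u-1)(e^u-z)}\,du .$$
For $r>1$,
$$\operatorname{Re}\frac1{r-z}-\frac1{r+1}=\frac{(r-1)(1+\operatorname{Re}z)}{(r+1)|r-z|^2}\ge0 .$$
So the real part of $A/(1-z)$ is at least its value at $z=-1$, which is $\frac78\zeta(3)$. Hence
$$\rho^3\ge|A|\cos^3\frac\pi6\ge\frac{3\sqrt3}8\cdot\frac78\,\zeta(3)\,|1-z|>0.68\,|1-z| .$$

Now let $t=x+iy$ with $10x\le|y|\le\pi$. From (1), (2) and $|1-z^m|\le m|1-z|$, for small $x$,
$$|L_1(t)-L_z(t)|\le|1-z|\Big(\frac1{4\sin^2 5x}+\frac{\pi^2/6-1}{x^2}\Big)\le\frac{0.66\,|1-z|}{x^2}.$$
By Cauchy's formula, $\mathcal A_n(z)$ therefore differs from $I_n(G)$ by a negligible amount, where $G=\exp(L_1-L_z)$. Lemma 2 gives
$$G(t)\sim e^{\zeta'(-1)}(1-z)^{-1/12}\,t^{1/12}\,e^{\lambda^3/t^2}\qquad(t\to0\text{ in }S).$$
Lemma 3(b), with $(\varepsilon\lambda)^{1/12}=(2A/n)^{1/36}$, completes the proof. ∎
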